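\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\newtheorem{prob}[prop]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\uhr}{\mathbin{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Add}{\operatorname{Add}}

\title[Almost $\Delta$-regressive colourings]{Short proofs of Ramsey theorems
for almost $\Delta$-regressive colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E02. Secondary 05C63, 03E05.}
\keywords{Ramsey theory, regressive colourings, diamond, uncountable graphs}

\begin{document}

\begin{abstract}
  Lambie-Hanson and Soukup studied colourings of $[2^\kappa]^2$ that eventually
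  lie below the first-difference colouring $\Delta$. They proved that such
  colourings have monochromatic sets of size $\kappa$ after measurably many
  Cohen subsets are added to $\kappa$, and monochromatic odd cycles whenever
  $2^\mu<2^\kappa$ for all $\mu<\kappa$. We give short proofs of both theorems.
  The first follows from a diagonalization against a diamond sequence, with no
  large cardinal. The second follows from a pigeonhole lemma. The same lemma
  upgrades the odd cycles to monochromatic sets of size $\mu^+$ for every
  $\mu<\kappa$, which answers a question of theirs for successor $\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

The Erd\H{o}s-Rado theorem \cite{ER} states that, for every infinite cardinal
$\kappa$,
\[
  (2^\kappa)^+\to(\kappa^+)^2_\kappa.
\]
With only $2^\kappa$ vertices, even a monochromatic triangle can be avoided.
Indeed, colour each pair of distinct functions $x,y:\kappa\to 2$ by
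\[
  \Delta(x,y)=\min\{\alpha<\kappa\mid x(\alpha)\neq y(\alpha)\}.
\]
Then every colour class is a bipartite graph. Lambie-Hanson and Soukup
\cite{LHS} asked whether a colouring with smaller values can do as well, and
they introduced the following notion.

\begin{dfn}
  A colouring $c:[2^\kappa]^2\to\kappa$ is \emph{almost $\Delta$-regressive},
  with \emph{witness} $\mu<\kappa$, if $c(x,y)<\max\{\Delta(x,y),\mu\}$
  whenever $x\neq y$.
\end{dfn}

Their main results on these colourings are Theorems 2.10, 2.6 (with Proposition
2.5) and 2.12 of \cite{LHS}, which we collect in one statement.

\begin{thm}[Lambie-Hanson and Soukup]\label{main}
  Let $\kappa$ be an uncountable cardinal.
  \begin{enumerate}
    \item If $\kappa$ is regular and $\lambda>\kappa$ is measurable, then
    $\Add(\kappa,\lambda)$ forces that every almost $\Delta$-regressive
    colouring of $[2^\kappa]^2$ has a monochromatic set of size $\kappa$.
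    \item Every almost $\Delta$-regressive colouring of $[2^\kappa]^2$ has a
    monochromatic odd cycle if and only if $2^\mu<2^\kappa$ for all
    $\mu<\kappa$.
    \item If $\kappa$ is regular, then every $\kappa$-Borel almost
    $\Delta$-regressive colouring of $[2^\kappa]^2$ has a monochromatic set of
    size $\kappa$.
  \end{enumerate}
\end{thm}

Part (1) has by far the hardest proof in \cite{LHS}. There, the monochromatic
set is chosen from among the Cohen functions, by a recursion of length $\kappa$
that maintains measure-one sets and coherent $\Delta$-systems of conditions.
Part (2) is proved there by applying the Erd\H{o}s-Rado theorem to an auxiliary
colouring. We know of no other proofs in the literature. We will show that
\begin{itemize}
  \item the conclusion of (1) follows in a few lines from $\diamondsuit_\kappa$,
  so that (1) holds for every $\lambda\geq\kappa$, measurable or not;
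  \item (2) needs only the pigeonhole principle and the choice of a minimal
  pair;
  \item if $2^\mu<2^\kappa$ for all $\mu<\kappa$, then one always finds
  monochromatic sets of size $\mu^+$ for all $\mu<\kappa$. In particular, for
  $\kappa=\omega_1$ the conclusion of (1) is equivalent to
  $2^{\aleph_0}<2^{\aleph_1}$.
\end{itemize}

Several ingredients are borrowed. Building an end-homogeneous sequence goes back
to Erd\H{o}s and Rado, and pressing down along such a sequence is also the last
step of the proofs of (1) and (3) in \cite{LHS}. What we change is that the
limit point of the sequence is built by diagonalization, while diamond predicts
its colours. The labelling and the iteration in our proof of (2) come from
\cite{LHS}. The coding by $\mu$ many functions in Theorem \ref{arith} is
modelled on the proof of weak diamond by Devlin and Shelah \cite{DS}. See also
Ben-Neria, Garti and Hayut \cite{BGH}, who pass, as we do, to a cardinal at
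which the continuum function jumps. None of these results is assumed below.

Part (1) is proved in Section \ref{diamond_section}, and part (2) and its
strengthening in Section \ref{arith_section}. For completeness, Section
\ref{remarks_section} condenses the arguments of \cite{LHS} for part (3) and for
their theorem on maximal odd-cycle-free colourings. Section
\ref{problem_section} lists two problems.

We write $2^\alpha$ both for the set of functions from $\alpha$ to $2$ and for
its cardinality. The poset $\Add(\kappa,\lambda)$ consists of the partial
functions from $\lambda\times\kappa$ to $2$ of size less than $\kappa$, ordered
by reverse inclusion. A witness can always be increased, so we take all
witnesses to be infinite ordinals.

\section{Monochromatic subsets from diamond}\label{diamond_section}

Let $\kappa$ be regular and uncountable. We use Jensen's principle
$\diamondsuit_\kappa$ \cite{J} in its form for functions: there are
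$t_\alpha:\alpha\to\kappa$, for $\alpha<\kappa$, such that for every
$t:\kappa\to\kappa$ the set $\{\alpha<\kappa\mid t\uhr\alpha=t_\alpha\}$ is
stationary.

\begin{thm}\label{diamond}
  Suppose that $\diamondsuit_\kappa$ holds. Then every almost
  $\Delta$-regressive $c:[2^\kappa]^2\to\kappa$ has a monochromatic set of size
  $\kappa$.
\end{thm}

\begin{proof}
  We define $x\in 2^\kappa$ one bit at a time, together with points
  $x_\alpha\in2^\kappa$ for $\alpha<\kappa$. At stage $\alpha$, choose
  $x_\alpha$ extending $x\uhr\alpha$ so that, if possible,
  \begin{equation}\label{guess}
    c(x_\beta,x_\alpha)=t_\alpha(\beta)\quad\text{for all }\beta<\alpha,
  \end{equation}
  and set $x(\alpha)=1-x_\alpha(\alpha)$. Thus $\Delta(x_\alpha,x)=\alpha$, and
  the points $x_\alpha$ are distinct.

  Let $t(\alpha)=c(x_\alpha,x)$ and let $\mu$ be a witness for $c$. The set
  $S=\{\alpha\in[\mu,\kappa)\mid t\uhr\alpha=t_\alpha\}$ is stationary, and $t$
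  is regressive on $S$. By Fodor's lemma, $t$ has a constant value $i$ on a
  stationary $T\subseteq S$. At each stage $\alpha\in T$ it was possible to
  satisfy \eqref{guess}, since $x$ itself would have done so. Hence
  $c(x_\beta,x_\alpha)=t(\beta)=i$ for all $\beta<\alpha$ in $T$.
\end{proof}

Theorem \ref{main}(1) is now immediate from the following standard fact. We
include its usual proof.

\begin{fact}\label{cohen}
  If $\kappa$ is regular and uncountable and $\lambda\geq\kappa$, then
  $\Add(\kappa,\lambda)$ forces $\diamondsuit_\kappa$.
\end{fact}

\begin{proof}
  The poset is $\kappa$-closed, so it keeps $\kappa$ regular and adds no
  sequences of ordinals of length less than $\kappa$. Let
  $g:\lambda\times\kappa\to2$ be the generic function. For
  $\beta<\alpha<\kappa$, let $t_\alpha(\beta)$ be the least $\gamma<\kappa$ with
  $g(\beta,\alpha+\gamma)=1$; one exists by genericity.

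  Suppose that $p_0$ forces that $\dot t:\kappa\to\kappa$ and that $\dot C$ is a
  club in $\kappa$. Choose conditions $p_0\geq p_1\geq\cdots$ and ordinals
  $\alpha_0<\alpha_1<\cdots<\kappa$ such that
  $\dom p_n\subseteq\lambda\times\alpha_n$, and $p_{n+1}$ decides
  $\dot t\uhr\alpha_n$ and forces that $\dot C$ meets $[\alpha_n,\alpha_{n+1})$.
  Put $\alpha=\sup_n\alpha_n$. The condition $q=\bigcup_np_n$ forces that
  $\alpha\in\dot C$ and that $\dot t\uhr\alpha=s$, for some $s$ in the ground
  model. As $\dom q\subseteq\lambda\times\alpha$, we may extend $q$ by giving
  $(\beta,\alpha+\gamma)$ the value $0$ for $\gamma<s(\beta)$ and the value $1$
  for $\gamma=s(\beta)$, for every $\beta<\alpha$. This extension forces
  $\dot t_\alpha=s=\dot t\uhr\alpha$.
\end{proof}

\section{Monochromatic subsets from cardinal arithmetic}\label{arith_section}

Both results of this section rest on the next lemma.

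\begin{lem}\label{pair}
  Suppose that $\omega\leq\mu<\kappa$ and $2^\mu<2^\kappa$. Let $\mathcal F$ be
  a family of at most $|\mu|$ maps from $2^\kappa$ to itself. Then there are
  distinct $x,y\in2^\kappa$ such that $\delta=\Delta(x,y)\geq\mu$ and
  $f(x)\uhr\delta=f(y)\uhr\delta$ for all $f\in\mathcal F$.
\end{lem}

\begin{proof}
  We may assume that $\mathcal F$ contains the identity and is closed under
  composition. Write $x\sim y$ if $f(x)\uhr\mu=f(y)\uhr\mu$ for all
  $f\in\mathcal F$. There are at most $2^\mu$ equivalence classes, so there are
  distinct $x\sim y$. Choose such a pair with $\delta=\Delta(x,y)$ least. The
  identity shows that $\delta\geq\mu$. For $f\in\mathcal F$ we have
  $f(x)\sim f(y)$, so $f(x)\uhr\delta=f(y)\uhr\delta$ by minimality.
\end{proof}

A graph is bipartite exactly when it has no odd cycle. So a colouring
$c:[X]^2\to\kappa$ has no monochromatic odd cycle if and only if there is a map
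$\pi:X\to2^\kappa$ such that
\begin{equation}\label{label}
  \pi(x)\text{ and }\pi(y)\text{ differ at }c(x,y)\text{ whenever }x\neq y.
\end{equation}
Here $\pi(x)(i)$ records the side of $x$ in a bipartition of the colour class
$i$.

\begin{proof}[Proof of Theorem \ref{main}(2)]
  Suppose that $c$ has witness $\mu$, that $2^\mu<2^\kappa$, and that $\pi$
  satisfies \eqref{label}. Lemma \ref{pair}, applied to $\{\pi\}$, gives $x,y$
  such that $\pi(x)$ and $\pi(y)$ agree below $\Delta(x,y)$ and
  $\Delta(x,y)\geq\mu$. But then $c(x,y)<\Delta(x,y)$, contradicting
  \eqref{label}.

  Conversely, if $\mu<\kappa$ and $e:2^\kappa\to2^\mu$ is injective, then
  $\Delta(e(x),e(y))$ defines a colouring with witness $\mu$ and no
  monochromatic odd cycle.
\end{proof}

The rest of this section goes beyond Theorem \ref{main}. We combine the lemma
with a canonical version of the sequence built in Theorem \ref{diamond}.

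\begin{thm}\label{arith}
  Suppose that $c:[2^\kappa]^2\to\kappa$ is almost $\Delta$-regressive with
  witness $\mu$, and that $2^\mu<2^\kappa$. Let $\theta$ be the least cardinal
  with $2^\theta>2^\mu$. Then $c$ has a monochromatic set of size $\theta$.
\end{thm}

\begin{proof}
  We have $\mu<\theta\leq\kappa$. By restricting $c$ to the functions that
  vanish from $\theta$ on, we may assume that $\theta=\kappa$. Minimality of
  $\theta$ then gives $\kappa\leq2^\mu$, and
  $\kappa^\nu\leq(2^\mu)^\nu\leq2^\mu$ for all cardinals $\nu<\kappa$. So there
  is an injection $e:[\kappa]^{<\kappa}\to2^\mu$.

  Well-order $2^\kappa$. For each $x\in2^\kappa$, define points $x_\alpha$ and a
  set $S^x\subseteq\kappa$ by recursion on $\alpha<\kappa$:
  \begin{itemize}
    \item $x_\alpha$ is the least $z$ extending $x\uhr\alpha$ such that
    $c(x_\beta,z)=c(x_\beta,x)$ for all $\beta\in S^x\cap\alpha$ (note that
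    $z=x$ qualifies);
    \item $\alpha\in S^x$ if and only if $\alpha\geq\mu$ and
    $x_\alpha(\alpha)\neq x(\alpha)$.
  \end{itemize}
  For $\alpha\in S^x$ we have $\Delta(x_\alpha,x)=\alpha$, and so
  $c(x_\alpha,x)<\alpha$. For $i<\kappa$, put
  \[
    S^x_i=\{\alpha\in S^x\mid c(x_\alpha,x)=i\}.
  \]
  The points $x_\alpha$ with $\alpha\in S^x_i$ are distinct and form a
  monochromatic set of colour $i$. We are therefore done unless every $S^x_i$
  has size less than $\kappa$, so assume that this is the case.

  Apply Lemma \ref{pair} to the maps $f_j$, for $j<\mu$, given by
  $f_j(x)(i)=e(S^x_i)(j)$. We obtain $x,y$ with $\delta=\Delta(x,y)\geq\mu$ and
  $S^x_i=S^y_i$ for all $i<\delta$. Every $\alpha\leq\delta$ in $S^x$ lies in
  $S^x_i$ for some $i<\alpha$, and likewise for $y$. It follows that
  \begin{equation}\label{same}
    S^x\cap(\delta+1)=S^y\cap(\delta+1),
  \end{equation}
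  and that $c(x_\alpha,x)=c(y_\alpha,y)$ for all $\alpha$ in this set. By
  induction on $\alpha\leq\delta$, the points $x_\alpha$ and $y_\alpha$ are thus
  defined by the same requirements, and so they are equal. But
  $x_\delta=y_\delta$ and $x(\delta)\neq y(\delta)$ imply that $\delta$ belongs
  to exactly one of $S^x$ and $S^y$. This contradicts \eqref{same}.
\end{proof}

\begin{cor}\label{cor}
  Let $\kappa$ be an uncountable cardinal. The following are equivalent.
  \begin{enumerate}
    \item $2^\nu<2^\kappa$ for all $\nu<\kappa$.
    \item Every almost $\Delta$-regressive colouring of $[2^\kappa]^2$ has a
    monochromatic odd cycle.
    \item Every almost $\Delta$-regressive colouring of $[2^\kappa]^2$ has
    monochromatic sets of size $\nu^+$ for all cardinals $\nu<\kappa$.
  \end{enumerate}
\end{cor}

\begin{proof}
  For (1)$\Rightarrow$(3), apply Theorem \ref{arith} with a witness
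  $\mu\geq\nu$. The implication (3)$\Rightarrow$(2) is trivial, and
  (2)$\Rightarrow$(1) was shown above.
\end{proof}

Problem 5.1 of \cite{LHS} asks whether, for regular $\kappa$, condition (1)
yields monochromatic triples, infinite monochromatic sets, and monochromatic
sets of size $\kappa$. The corollary answers the first two questions positively
in general, and the third for every successor $\kappa$.

\section{Further remarks on Borel and maximal colourings}\label{remarks_section}

The two arguments in this section are those of \cite{LHS}, and only their
presentation is shortened.

Let $\kappa$ be regular and uncountable. Give $2^\kappa$ the topology generated
by the sets $N_s=\{x\mid s\subseteq x\}$ for $s\in2^{<\kappa}$, and give $\kappa$
the discrete topology. The $\kappa$-Borel sets are generated from the open sets
by complements and unions of size $\kappa$. A set is \emph{meagre} if it is a
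union of $\kappa$ nowhere dense sets. By the classical proofs, no $N_s$ is
meagre, and every $\kappa$-Borel set differs from an open set by a meagre set
(see also \cite{FHK}).

\begin{proof}[Proof of Theorem \ref{main}(3)]
  Let $c$ be $\kappa$-Borel with witness $\mu$. We build a continuous increasing
  chain $\langle s_\xi\mid\xi<\kappa\rangle$ in $2^{<\kappa}$, starting from any
  $s_0\in2^\mu$, together with points $x_\xi$ and sets $Y_\xi$ such that
  $N_{s_{\xi+1}}\setminus Y_\xi$ is meagre. Write $\nu_\xi=\dom s_\xi$.

  Given $s_\xi$, pick $x_\xi\in N_{s_\xi}\cap\bigcap_{\eta<\xi}Y_\eta$, and let
  $s=s_\xi{}^\frown\langle1-x_\xi(\nu_\xi)\rangle$. For some $i_\xi<\kappa$, the
  $\kappa$-Borel set $Y_\xi=\{y\in N_s\mid c(x_\xi,y)=i_\xi\}$ is not meagre. So
  there is $s_{\xi+1}\supseteq s$ with $N_{s_{\xi+1}}\setminus Y_\xi$ meagre.

  For $\xi<\eta$ we now have $\Delta(x_\xi,x_\eta)=\nu_\xi$ and
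  $c(x_\xi,x_\eta)=i_\xi<\nu_\xi$. The ordinals $\nu_\xi$ form a club, so by
  Fodor's lemma $i_\xi$ takes the same value for $\kappa$ many $\xi$. The
  corresponding points $x_\xi$ form a monochromatic set.
\end{proof}

A colouring $c:[X]^2\to\kappa$ with no monochromatic odd cycle is \emph{maximal}
if no extension of $c$ to a larger vertex set, still with values in $\kappa$,
has the same property.

\begin{prop}[{\cite[Corollary 3.7]{LHS}}]
  If $c:[X]^2\to\kappa$ is a maximal odd-cycle-free colouring, then
  $|X|=2^\kappa$.
\end{prop}

\begin{proof}
  Take $\pi:X\to2^\kappa$ satisfying \eqref{label}. Clearly $\pi$ is injective.
  If it omitted some $z\in2^\kappa$, we could add a vertex $v$ with $\pi(v)=z$
  and $c(v,x)=\Delta(z,\pi(x))$ for $x\in X$. This preserves \eqref{label},
  contrary to maximality. So $\pi$ is a bijection.
\end{proof}

\section{Open problems}\label{problem_section}

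For strongly inaccessible $\kappa$, Corollary \ref{cor} gives monochromatic sets
of every size below $\kappa$, and Theorem \ref{diamond} gives size $\kappa$ under
$\diamondsuit_\kappa$. Diamond holds at every subtle cardinal, while its status
at weakly compact cardinals is a well-known question (see \cite{BGH}). This
suggests the following.

\begin{prob}
  Suppose that $\kappa$ is weakly compact. Must every almost $\Delta$-regressive
  colouring of $[2^\kappa]^2$ have a monochromatic set of size $\kappa$?
\end{prob}

Our arguments do not settle the triangle-free case of the maximality question,
so we repeat it.

\begin{prob}[Lambie-Hanson and Soukup \cite{LHS}]
  Can a maximal triangle-free colouring into an infinite cardinal $\kappa$ have
  fewer than $2^\kappa$ vertices?
\end{prob}

\begin{thebibliography}{9}

\bibitem{BGH}
O.~Ben-Neria, S.~Garti, and Y.~Hayut.
\newblock Weak prediction principles.
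\newblock arXiv:1610.08620.

\bibitem{DS}
K.~J. Devlin and S.~Shelah.
\newblock A weak version of $\diamondsuit$ which follows from
  $2^{\aleph_0}<2^{\aleph_1}$.
\newblock {\em Israel J. Math.}, 29:239--247, 1978.

\bibitem{ER}
P.~Erd\H{o}s and R.~Rado.
\newblock A partition calculus in set theory.
\newblock {\em Bull. Amer. Math. Soc.}, 62:427--489, 1956.

\bibitem{FHK}
S.-D. Friedman, T.~Hyttinen, and V.~Kulikov.
\newblock Generalized descriptive set theory and classification theory.
\newblock {\em Mem. Amer. Math. Soc.}, 230(1081), 2014.

\bibitem{J}
R.~B. Jensen.
\newblock The fine structure of the constructible hierarchy.
\newblock {\em Ann. Math. Logic}, 4:229--308, 1972.

\bibitem{LHS}
C.~Lambie-Hanson and D.~T. Soukup.
\newblock Extremal triangle-free and odd-cycle-free colourings of uncountable
  graphs.
\newblock arXiv:2002.02480, 2020.

\end{thebibliography}
\end{document}
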